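\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The $\dq$-Neumann operator in all bidegrees]
{Compactness of the $\dq$-Neumann operator at isolated singularities in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

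\begin{document}

\begin{abstract}
Let $\Omega$ be a relatively compact domain in a Hermitian complex space with isolated
singularities, none of them on $b\Omega$. {\O}vrelid and Ruppenthal proved that, away from the
middle degrees, closed range of $\dq$ and compactness of the $\dq$-Neumann operator hold on the
regular part of $\Omega$ if and only if they hold on a resolution. We prove this in every bidegree,
and show that the operators on the two spaces have comparable singular values. On compact spaces
we obtain Weyl's law. We also obtain compactness theorems on projective varieties with arbitrary
singularities. The main tool is a bound, in terms of the degree, for the number of small
eigenvalues of the Hodge Laplacian of a projective manifold.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of H\"ormander \cite{Ho} and Kohn (see \cite{FK}), much of complex analysis has
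rested on $L^2$-estimates for the $\dq$-operator. Two basic questions about a domain are whether
$\dq$ has closed range and whether the $\dq$-Neumann operator is compact. The first decides whether
the $\dq$-equation can be solved with estimates, the second whether the $\dq$-Laplacian $\Box$ has
discrete spectrum off its kernel. On complex manifolds both are questions about the boundary
(see \cite{S}).

On a singular space the metric of the regular part is incomplete, and the singular set is a second
possible source of non-compactness. For forms of type $(0,q)$ and $(n,q)$, where $n$ is the
dimension, the $L^2$-cohomology has been related to a resolution of singularities by Pardon and
Stern \cite{PS1}, {\O}vrelid and Vassiliadou \cite{OV} and Ruppenthal \cite{R2}. For general
$(p,q)$, the known results concern mainly isolated singularities. They rely on weighted estimates
of Pardon and Stern \cite{PS2} and of Forn{\ae}ss, {\O}vrelid and Vassiliadou \cite{FOV}, which
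come from the K\"ahler identities and give nothing when $p+q=n$. With these estimates, Grieser and
Lesch \cite{GL} proved discreteness of the spectrum on projective varieties with isolated
singularities for $p+q\neq n,n\pm1$, and Ruppenthal \cite{R1} proved compactness of the
$\dq$-Neumann operator at isolated singularities for $q\ge1$, $p+q\neq n-1,n$.

{\O}vrelid and Ruppenthal \cite{OR} then compared an arbitrary domain with its resolution. They
showed that closed range of $\dq$ in bidegree $(p,q)$ and the existence of compact solution
operators pass in both directions if $p+q\neq n$ or $p=0$. They obtained the same for compactness
of the $\dq$-Neumann operator if $q\geq1$ and either $p+q\neq n-1,n$ or $p=0$. Later Bei
\cite{B1,B2} proved discreteness on compact spaces for $(n,q)$-forms when the singularities are
isolated or $n=2$, and for $(n,0)$-forms and functions when they are arbitrary. For functions on
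projective varieties, see also Li and Tian \cite{LT}. To our knowledge, the middle degrees have
remained open in general. We settle them here, by a method that does not use the weighted
estimates.

\medskip

Let $(X,g)$ be a Hermitian complex space of pure dimension $n\ge1$. This means that $X$ is reduced
and that the metric $g$ on $\Reg X$ is locally the restriction of a smooth Hermitian metric under
an embedding of $X$. Assume that the singularities are isolated. Let $\pi:M\to X$ be a resolution
and $\sigma$ a Hermitian metric on $M$. Let $\Omega\subset\subset X$ be a non-empty open set with
$b\Omega\cap\Sing X=\emptyset$, and put $\Omega^*=\Omega\setminus\Sing X$ and
$\Omega'=\pi^{-1}(\Omega)$. The operator $\dq$ is taken in the sense of distributions, and a
superscript $M$ marks operators on $(\Omega',\sigma)$.

The singular values of a bounded operator $T$ are $s_k(T)=\inf\{\|T-F\|:\rank F<k\}$. We write
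$T\approx T'$ if there is a positive integer $C$ such that
\[
s_{Ck}(T)\le C s_k(T')\quad\text{and}\quad s_{Ck}(T')\le Cs_k(T)\qquad\text{for all }k\ge1 .
\]
In that case $T$ is compact if and only if $T'$ is, and the two operators belong to the same
Schatten classes.

\begin{thm}\label{thm:1}
Let $0\le p\le n$ and $1\le q\le n$ be arbitrary. If one of the operators
\[
\dq:L^{p,q-1}(\Omega^*)\to L^{p,q}(\Omega^*),\qquad
\dq{}^M:L^{p,q-1}(\Omega')\to L^{p,q}(\Omega')
\]
has closed range, then so does the other. In that case the two ranges either both have finite
codimension in the respective spaces of $\dq$-closed forms or both have infinite codimension, and
the minimal solution operators satisfy $\bS_{p,q}\approx\bS^M_{p,q}$. In particular, there is a
compact solution operator on $\Omega^*$ if and only if there is one on $\Omega'$.
\end{thm}

Let $\dq_{\min}$ be the closure of $\dq$ on test forms in $\Reg X$. For compact $X$, we say that a
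self-adjoint realization of $\Box$ on $(p,q)$-forms \emph{satisfies Weyl's law} if it has compact
resolvent and its eigenvalues $\lambda_k$ obey
\begin{equation}\label{eq:weyl}
\#\{k:\lambda_k<\lambda\}\sim\binom np\binom nq\frac{\vol X}{(2\pi)^n\,n!}\,\lambda^n
\qquad(\lambda\to\infty).
\end{equation}

\begin{thm}\label{thm:2}
Let $0\le p,q\le n$ be arbitrary, and let $\Box_{p,q}=\dq\,\dq^*+\dq^*\dq$ on $L^{p,q}(\Omega^*)$.

\smallskip
i. $\Box_{p,q}$ has closed range if and only if $\Box^M_{p,q}$ does. In that case their kernels are
both of finite or both of infinite dimension, and the $\dq$-Neumann operators satisfy
$N_{p,q}\approx N^M_{p,q}$. In particular, $N_{p,q}$ is compact if and only if $N^M_{p,q}$ is.

\smallskip
ii. If $X$ is compact and $\Omega=X$, then $\Dom\dq/\Dom\dq_{\min}$ has finite dimension and
$\Box_{p,q}$ satisfies Weyl's law.
\end{thm}

Part of the method applies to singular sets of any dimension.

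\begin{thm}\label{thm:3}
Let $X$ be a projective variety of pure dimension $n$ with arbitrary singularities and with any
Hermitian metric. Let $0\le p,q\le n$.

\smallskip
i. The Friedrichs extension of $\Box$ on $(p,q)$-forms on $\Reg X$ satisfies Weyl's law.

\smallskip
ii. For $q\ge1$, the equation $\dq u=f$ has an $L^2$-solution for all $f$ in a closed subspace of
finite codimension in $\ker\dq_{\min}\subset L^{p,q}(\Reg X)$. On this subspace the minimal
solution operator is compact, with $s_k=O(k^{-1/2n})$.

\smallskip
iii. If $p=n$ or $|p+q-n|\ge\dim\Sing X+2$, then $\Box_{p,q}$ has compact resolvent and
$s_k(N_{p,q})=O(k^{-1/n})$.
\end{thm}

For a K\"ahler metric, statement i shows that the Friedrichs extension of the Hodge Laplacian is
discrete in every degree. For non-isolated singularities, we do not know whether iii holds in the
remaining bidegrees.

Our main tool is Theorem \ref{thm:uniform}, which bounds the number of small eigenvalues of the
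Hodge Laplacian of a projective manifold in terms of its degree. Bounds of this kind for functions
are due to Gromov \cite{G}. For forms we argue by induction over hyperplane sections. The degree
does not change under dilation, so the bound holds on every scale near a singular point. We then
compare determinants on successive scales, a device borrowed from the dimension counts of Colding
and Minicozzi \cite{CM} and Li \cite{L}. This shows that $\dq+\vartheta$ has finite deficiency
indices at an isolated singularity (Theorem \ref{thm:def}). The passage from there to arbitrary
domains follows the gluing strategy of \cite{OR}.

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:uniform} proves the
eigenvalue bound. In Section \ref{sec:proj} we apply it to degenerating metrics on a resolution and
prove Theorem \ref{thm:3}. Section \ref{sec:iso} contains the local theory at isolated
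singularities. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:global} and
\ref{sec:neumann}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Solution operators and their singular values}

Let $G$ be a Hermitian manifold of dimension $n$. If $\dq:L^{p,q-1}(G)\to L^{p,q}(G)$ has closed
range, its minimal solution operator $\bS_{p,q}$ sends $f\in\im\dq$ to the solution orthogonal to
$\ker\dq$, and vanishes on $(\im\dq)^\perp$. It is obtained from any other solution operator by
composing with orthogonal projections. Put $\bS_{p,0}=\bS_{p,n+1}=0$. By \cite[Theorem 2.6]{OR},
$\Box_{p,q}$ has closed range if and only if $\dq$ has closed range in both $L^{p,q}$ and
$L^{p,q+1}$, and then
\[
N_{p,q}=\bS_{p,q}^*\bS_{p,q}+\bS_{p,q+1}\bS_{p,q+1}^* .
\]
The two summands act on orthogonal subspaces. Since $s_{k+l-1}(A+B)\le s_k(A)+s_l(B)$, it follows
that
\begin{equation}\label{eq:NS}
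s_{2k}(N_{p,q})\le s_k(\bS_{p,q})^2+s_k(\bS_{p,q+1})^2\le 2s_k(N_{p,q}).
\end{equation}

\begin{lem}\label{lem:lower}
If $1\le q\le n$ and $\dq$ has closed range in $L^{p,q}(G)$, then $s_k(\bS_{p,q})\ge ck^{-1/2n}$
for some $c>0$.
\end{lem}

\begin{proof}
In a fixed coordinate cube choose $k$ disjoint cubes of side $h\ge ck^{-1/2n}$. Put in each a
rescaled copy of one non-zero form $\dq\alpha$, where $\alpha$ is a test form of type $(p,q-1)$.
Let $\vartheta$ be the formal adjoint of $\dq$. For $f$ in the span of the copies,
$\|f\|^2=(\bS_{p,q}f,\vartheta f)\le Ch^{-1}\|\bS_{p,q}f\|\|f\|$.
\end{proof}

\subsection{Counting eigenvalues}

Let $D=\dq+\vartheta$, acting on forms of all bidegrees. Let $D_{\min}$ be its closure on test
forms, and $D_{\max}=D_{\min}^*$ its extension in the sense of distributions. For test forms,
$\|Du\|^2=\|\dq u\|^2+\|\vartheta u\|^2$, and this splits as a sum over the bidegrees. For a real
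function $\chi$ we have $|[D,\chi]u|=|d\chi||u|/\sqrt2$.

Let $\NN^{p,q}(G;\lambda)$ be the supremum of the dimensions of spaces of test $(p,q)$-forms on $G$
whose non-zero elements satisfy $\|Du\|^2<\lambda\|u\|^2$. By the min-max principle, this is the
rank of the spectral projection for $[0,\lambda)$ of the Friedrichs extension of $\Box$. Put
$\NN=\sum_{p,q}\NN^{p,q}$. We include the metric in the notation when necessary. The next lemma is
the usual IMS localization.

\begin{lem}\label{lem:ims}
Let $G$ and $G_1,\dots,G_l$ be open sets in a Hermitian manifold. Let $\chi_i$ be smooth real
functions on $G$, with support (relative to $G$) in $G_i$, such that $\sum\chi_i^2=1$ and
$\sum|d\chi_i|^2\le B$. Then $\NN^{p,q}(G;\lambda)\le\sum_i\NN^{p,q}(G_i;\lambda+B)$.
\end{lem}

\begin{proof}
The map $u\mapsto(\chi_iu)_i$ is an isometry, and $\sum\chi_id\chi_i=0$ gives
$\sum\|D(\chi_iu)\|^2\le\|Du\|^2+B\|u\|^2$.
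\end{proof}

We shall often express a spectral gap through the wedge product. In that form it survives a
quasi-isometric change of metric.

\begin{lem}\label{lem:pair}
Let $Y$ be a compact Hermitian manifold, let $T=d$ or $T=\dq$, and let $\Pi$ be the spectral
projection of $TT^*+T^*T$ for $[0,\mu)$, where $\mu>0$. Every $u\in\Dom T$ can be written as
\[
u=\Pi u+T\alpha+\beta,\qquad\|\alpha\|\le\mu^{-1/2}\|u\|,\quad\|\beta\|\le\mu^{-1/2}\|Tu\| .
\]
Consequently, for smooth forms $u,v$ of complementary degrees,
\begin{equation}\label{eq:pair}
\Big|\int_Y(u-\Pi u)\wedge v\Big|\le\mu^{-1/2}\big(\|u\|\|Tv\|+\|Tu\|\|v\|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Green operator and $w=u-\Pi u$. Take $\alpha=T^*\mathcal Gw$ and
$\beta=T^*\mathcal GTw$. The bounds follow from $\|T^*\mathcal Gh\|^2\le(\mathcal Gh,h)$, and
\eqref{eq:pair} follows by Stokes' theorem.
\end{proof}

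\subsection{Projective models of an isolated singularity}\label{ssec:model}

By Artin's algebraization theorem (\cite[Theorem 3.8]{A2}, together with \cite{A1}), every reduced
pure-dimensional germ $(X,a)$ with an isolated singularity is biholomorphic to a germ of an
algebraic variety. Take a projective closure, keep only the components through $a$, and resolve the
singularities other than $a$ \cite{Hi}. This gives a projective variety $Z$ of pure dimension $n$
with $\Sing Z=\{a\}$ and $(Z,a)\cong(X,a)$. Using a cut-off function, we give $Z$ a Hermitian metric
that agrees with $g$ near $a$. We call $Z$ a \emph{projective model} of $(X,a)$. Recall that any two
Hermitian metrics on a compact complex space are quasi-isometric.

\section{Small eigenvalues on projective manifolds of bounded degree}\label{sec:uniform}

Normalize the Fubini--Study form of $\PP^m$ so that lines have area one. Let $\omega_1,\omega_2$ be
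its pull-backs under the projections $\mathrm{pr}_1,\mathrm{pr}_2$ of $\PP^m\times\PP^m$, and put
\[
\omega^\delta=\omega_1+\delta^2\omega_2,\qquad0<\delta\le1 .
\]
Let $\mathcal Y(n,b)$ be the set of compact complex submanifolds $Y\subset\PP^m\times\PP^m$ of pure
dimension $n$, possibly disconnected or empty, with $\int_Y(\omega_1+\omega_2)^n\le b$.

\begin{thm}\label{thm:uniform}
For every $\lambda>0$ there is a constant $C(m,n,b,\lambda)$ with the following property. For all
$Y\in\mathcal Y(n,b)$ and $0<\delta\le1$, the Hodge Laplacian $\Delta=2\Box$ of $(Y,\omega^\delta)$,
acting on forms of all degrees, has at most $C(m,n,b,\lambda)$ eigenvalues below $\lambda$, counted
with multiplicity.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ there are at most $b$ points. Let $n\ge1$.

It suffices to treat forms of degree $k<n$. The Hodge star then takes care of $k>n$. In degree $n$,
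the map $u\mapsto(du,d^*u)$ commutes with $\Delta$ and is injective on the orthogonal complement of
the harmonic forms. Finally, the Segre image of $Y$ is the zero set of polynomials of degree at
most $b$, so Milnor's theorem \cite{M} bounds the Betti numbers of $Y$ in terms of $m$ and $b$.

Let $u_1,\dots,u_K$ be orthonormal eigenforms of degree $k<n$ with eigenvalues below $\lambda$. We
shall approximate the $K\times K$ identity matrix $I$ in the trace norm $\|\cdot\|_1$ by a matrix of
bounded rank. In the rest of the proof, $C$ depends only on $m$ and $n$.

\smallskip
\emph{Step 1. The identity matrix as an integral.}
Let $L=\omega^\delta\wedge\cdot$ and $\Lambda=L^*$. In degree $2n-k$ we have
$L\Lambda=\Lambda L+(n-k)\ge1$. Put $v_j=\Lambda(L\Lambda)^{-1}*\overline{u_j}$. Then
$Lv_j=*\overline{u_j}$ and $\|v_j\|\le1$. Since $L$ and $\Lambda$ commute with $\Delta$, the form
$v_j$ is an eigenform with the same eigenvalue as $u_j$. Define a matrix of $(2n-2)$-forms and a
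function by
\[
\varphi=(u_i\wedge v_j)_{i,j},\qquad e=\sum_j\big(|u_j|^2+|du_j|^2+|v_j|^2+|dv_j|^2\big).
\]
Then
\begin{equation}\label{eq:id}
\int_Y\varphi\wedge\omega^\delta=I,\qquad\int_Ye\,dV\le2(1+\lambda)K .
\end{equation}
For a matrix-valued form, let $|\cdot|_1$ denote the largest trace norm of its values on unit simple
multivectors. Each such value of $d\varphi$ is a sum of at most $C$ matrices $(x_iy_j)_{i,j}$ with
$|x|^2,|y|^2\le e$. Such a matrix has trace norm $|x||y|$. Hence
\begin{equation}\label{eq:dphi}
|d\varphi|_1\le Ce .
\end{equation}

\smallskip
\emph{Step 2. Slicing.}
Let $\check\PP$ be the space of hyperplanes $H\subset\PP^m$, with its invariant probability measure
$dH$. For $\nu=1,2$ let $W_\nu\subset\check\PP$ be the set of $H$ to which $\mathrm{pr}_\nu|_Y$ is
transversal. By Bertini's theorem, its complement is a proper algebraic subset. For $H\in W_\nu$ the
slice $Y_H^\nu=Y\cap\mathrm{pr}_\nu^{-1}(H)$ belongs to $\mathcal Y(n-1,b)$, and we give it the metric
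$\omega^\delta$. With $c_1=1$ and $c_2=\delta^2$, define smooth functions on $W_\nu$ by
\[
F_\nu(H)=c_\nu\int_{Y^\nu_H}\varphi,\qquad e_\nu(H)=c_\nu\int_{Y^\nu_H}e\,dV .
\]

For a form $\psi$ on $\check\PP$, let $R\psi$ be the form on $\PP^m$ obtained by pulling $\psi$ back to
$\{(z,H):z\in H\}$ and integrating over the fibres of $(z,H)\mapsto z$. The operator $R$ lowers
degrees by $2m-2$ and commutes with $d$. It is bounded in the supremum norm, with the same bound for
matrix-valued forms measured in the operator norm. By invariance, $R(dH)$ is the Fubini--Study form.
Fubini's theorem on the manifold $\{(y,H)\in Y\times\check\PP:\mathrm{pr}_\nu(y)\in H\}$ gives
\begin{equation}\label{eq:fubini}
\int_{\check\PP}\Big(\int_{Y_H^\nu}\eta\Big)\psi=\int_Y\eta\wedge\mathrm{pr}_\nu^*R\psi
\end{equation}
for $\eta$ of degree $2n-2$ and $\psi$ of top degree. Taking $\psi=dH$, we get
\begin{equation}\label{eq:crofton}
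\sum_\nu\int F_\nu\,dH=I,\qquad\sum_\nu\int e_\nu\,dH=n\int_Ye\,dV .
\end{equation}

Next let $\gamma$ be a matrix-valued test form of degree $2m-1$ on $W_\nu$, of operator norm at most
one. By \eqref{eq:fubini} and Stokes' theorem,
\[
\Big|\int\tr(dF_\nu\wedge\gamma)\Big|=\Big|\int\tr(F_\nu\,d\gamma)\Big|
=c_\nu\Big|\int_Y\tr(d\varphi\wedge\mathrm{pr}_\nu^*R\gamma)\Big| .
\]
Since $\omega^\delta\ge c_\nu\omega_\nu$, the $1$-form $\mathrm{pr}_\nu^*R\gamma$ has norm at most
$Cc_\nu^{-1/2}$. Now use $c_\nu\le1$, \eqref{eq:dphi}, and the duality between the trace norm and the
operator norm. Taking the supremum over $\gamma$ gives
\begin{equation}\label{eq:bv}
\int_{W_\nu}|dF_\nu|_1\,dH\le C\int_Ye\,dV .
\end{equation}

\smallskip
\emph{Step 3. The induction hypothesis.}
Let $\mu>0$ and $\kappa=C(m,n-1,b,\mu)$. For $H\in W_\nu$, let $\Pi$ be the spectral projection for
$[0,\mu)$ of the Hodge Laplacian of $Y^\nu_H$. The matrix
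\[
A_\nu(H)=\Big(c_\nu\int_{Y_H^\nu}\Pi(u_i|_{Y^\nu_H})\wedge v_j\Big)_{i,j}
\]
has rank at most $\kappa$. We claim that
\begin{equation}\label{eq:lowrank}
\|F_\nu(H)-A_\nu(H)\|_1\le\mu^{-1/2}e_\nu(H).
\end{equation}
Let $U$ be a unitary matrix and $v_i'=\sum_jU_{ji}v_j$. Then
\[
\tr\big((F_\nu(H)-A_\nu(H))U\big)=c_\nu\sum_i\int_{Y^\nu_H}(u_i-\Pi u_i)\wedge v_i' .
\]
Replacing the $v_j$ by the $v_j'$ does not change $e$. Restriction to $Y_H^\nu$ commutes with $d$ and
does not increase pointwise norms. So \eqref{eq:pair} bounds this trace by $\mu^{-1/2}e_\nu(H)$.
The supremum over $U$ gives \eqref{eq:lowrank}.

\smallskip
\emph{Step 4. A Riemann sum.}
Fix a smooth triangulation of $\check\PP$ and cut the standard simplices by a grid of mesh $\tau$. Up
to a null set, this divides $\check\PP$ into $J=J(m,\tau)$ cells $Q$. Each is the image of a convex
set of diameter at most $C\tau$ under one of finitely many fixed bi-Lipschitz charts. The complement
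of $W_\nu$ has real codimension at least two, so almost every segment in such a convex set avoids
it. Integration along segments gives the Poincar\'e inequality
\[
\frac1{|Q|}\int_Q\int_Q\|F_\nu(H)-F_\nu(H')\|_1\,dH\,dH'\le C\tau\int_Q|dF_\nu|_1\,dH ,
\]
where $|Q|$ is the measure of $Q$. The constant does not depend on $K$. Together with
\eqref{eq:lowrank}, this shows that there is a point $H_{\nu,Q}\in Q\cap W_\nu$ with
\[
\int_Q\|F_\nu(H)-A_\nu(H_{\nu,Q})\|_1\,dH\le C\tau\int_Q|dF_\nu|_1\,dH+\mu^{-1/2}\int_Qe_\nu\,dH ,
\]
because the inequality holds on average over $H_{\nu,Q}$.

Put $A=\sum_{\nu,Q}|Q|A_\nu(H_{\nu,Q})$. Then $\rank A\le2J\kappa$. By \eqref{eq:id},
\eqref{eq:crofton} and \eqref{eq:bv},
\[
\|I-A\|_1\le C(\tau+\mu^{-1/2})(1+\lambda)K .
\]
Choose $\tau$ and $\mu$, depending only on $m,n,\lambda$, so that the right side is at most $K/2$.
Since $I-A$ is the identity on $\ker A$, we also have $\|I-A\|_1\ge K-\rank A$. Hence
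$K\le4J\kappa$.
\end{proof}

\section{The $\dq$-operator on projective varieties}\label{sec:proj}

In this section $X\subset\PP^m$ is a projective variety of pure dimension $n$ with arbitrary
singularities and a Hermitian metric $g$, and $\pi:M\to X$ is a projective resolution. After
increasing $m$, we may assume that $M\in\mathcal Y(n,b)$ and $\pi=\mathrm{pr}_1|_M$. The Hermitian
metrics
\[
g_\delta=\pi^*g+\delta^2\omega_2
\]
are quasi-isometric to $\omega^\delta$, uniformly in $\delta$. As $\delta\to0$ they converge
smoothly to $g$ on compact subsets of $\Reg X$. We write $\|\cdot\|_\delta$ and $D_\delta$ for the
corresponding norm and operator. Balls $B(x,r)$ are taken in $\PP^m$, and $r_0\in(0,1)$ is a fixed
small radius.

\subsection{Estimates on small balls}

\begin{lem}\label{lem:ball}
For every $A>0$ there is an integer $\kappa(A)\geq 1$ such that
\[
\NN\big(\pi^{-1}B(x,r),g_\delta;Ar^{-2}\big)\le\kappa(A)
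\qquad\text{for all }x\in X,\ 0<\delta\le r\le r_0 .
\]
\end{lem}

\begin{proof}
After a unitary transformation, $x$ is the origin of a standard affine chart. Apply the dilation
$z\mapsto z/r$ to the first factor of $\PP^m\times\PP^m$. It maps $M$ to another manifold
$Y\in\mathcal Y(n,b)$. Over $B(x,r)$, the metric $g'=r^{-2}g_\delta$ is quasi-isometric to the
pull-back of $\omega^{\delta/r}$, with constants independent of $x,r,\delta$. Let $\Pi$ be the
spectral projection for $[0,\mu)$ of $\Box$ on $(Y,\omega^{\delta/r})$.

Let $u\ne0$ be a test $(p,q)$-form on $\pi^{-1}B(x,r)$ with
$\|D_\delta u\|_\delta^2<Ar^{-2}\|u\|_\delta^2$. In terms of $g'$, which we use for all norms below,
this reads $\|\dq u\|^2+\|\vartheta u\|^2<A\|u\|^2$. Let $v=*\overline u$, with the star operator of
$g'$. Then $\|v\|=\|u\|$ and $\|\dq v\|=\|\vartheta u\|$. If $\Pi u=0$, then \eqref{eq:pair} on $Y$
gives
\[
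\|u\|^2=\int u\wedge v\le C\mu^{-1/2}\|u\|\big(\|\vartheta u\|+\|\dq u\|\big)
\le C(2A/\mu)^{1/2}\|u\|^2 .
\]
This is impossible for $\mu=4C^2A$. So $\Pi$ is injective on every space counted by $\NN^{p,q}$,
and Theorem \ref{thm:uniform} bounds its rank.
\end{proof}

\begin{prop}\label{prop:count}
Let $G\subset X$ be open, $\lambda\ge r_0^{-2}$ and $0<\delta\le r=\lambda^{-1/2}$. Let $G_r$ be the
set of points of $X$ at distance less than $r$ from $G$ in $\PP^m$. Then
\[
\NN(\pi^{-1}G,g_\delta;\lambda)\le C\lambda^n\vol G_r,\qquad
\NN(G\cap\Reg X,g;\lambda)\le C\lambda^n\vol G_r ,
\]
with $C$ independent of $G,\lambda,\delta$.
\end{prop}

\begin{proof}
Choose a maximal $r/4$-separated set $\{x_i\}\subset G$. The sets $X\cap B(x_i,r/8)$ are disjoint
and lie in $G_r$. By Lelong's inequality each has volume at least $cr^{2n}$. So there are at most
$C\lambda^n\vol G_r$ points $x_i$. The balls $B(x_i,r/4)$ cover $G$, and the balls $B(x_i,r)$ have
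bounded overlap. Hence Lemma \ref{lem:ims} applies to the sets $\pi^{-1}B(x_i,r)$ with $B=Cr^{-2}$,
and Lemma \ref{lem:ball} gives the first estimate. The second follows by letting $\delta\to0$ on a
fixed finite-dimensional space of test forms in $G\cap\Reg X$.
\end{proof}

\begin{prop}\label{prop:weyl}
Let $X$ be a compact Hermitian complex space of pure dimension $n$ which is projective or has only
isolated singularities. Then the Friedrichs extension of $\Box$ satisfies Weyl's law in every
bidegree.
\end{prop}

\begin{proof}
Let $\epsilon>0$. If $G$ is a small enough neighborhood of $\Sing X$, then $\vol G<\epsilon$ and
\[
\limsup_{\lambda\to\infty}\lambda^{-n}\NN(G\cap\Reg X;\lambda)<\epsilon .
\]
This follows from Proposition \ref{prop:count}, applied to $X$ or to projective models of its
singular points. Choose a smoothly bounded open set $G'\subset\subset\Reg X$ with $X=G\cup G'$. By
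Lemma \ref{lem:ims} there is a constant $B$ with
\[
\NN^{p,q}(G';\lambda)\le\NN^{p,q}(\Reg X;\lambda)
\le\NN^{p,q}(G';\lambda+B)+\NN(G\cap\Reg X;\lambda+B).
\]
The operator $\Box$ has scalar principal symbol $|\xi|^2/2$. So the classical Weyl law for the
Dirichlet problem gives \eqref{eq:weyl} for $\NN^{p,q}(G';\lambda)$, with $\vol G'$ in place of
$\vol X$. Let $\lambda\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Degrees far from the middle}

The next lemma is used only for Theorem \ref{thm:3}.iii. For isolated singularities it is due to
Pardon and Stern \cite[Proposition 2.27]{PS2}. We apply a Hardy inequality of the same kind to one
stratum after another.

\begin{lem}\label{lem:hardy}
Let $g$ be the Fubini--Study metric, and let $|p+q-n|\ge t+2$, where $t=\dim\Sing X$. Then every
$(p,q)$-form in $\Dom D_{\max}$ lies in $\Dom D_{\min}$.
\end{lem}

\begin{proof}
Using $u\mapsto*\overline u$, we may assume $k=p+q\le n-t-2$. Choose closed algebraic sets
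$\Sing X=\Sigma_t\supset\dots\supset\Sigma_{-1}=\emptyset$ such that $\Sigma_j\setminus\Sigma_{j-1}$
is empty or a manifold of dimension $j$. We prove the lemma for forms whose support misses
$\Sigma_j$, by descending induction on $j$. For $j=t$ this is Friedrichs' lemma. To pass from $j$ to
$j-1$ we use a partition of unity. So we only consider forms supported in a small ball around a
point of $\Sigma_j\setminus\Sigma_{j-1}$. On this ball let $r$ be the distance to $\Sigma_j$ in
$\PP^m$.

Let $u$ be a test $(p,q)$-form on $\Reg X$, supported in the ball, and let $V=\nabla\log r$ on
$\Reg X$. In a real orthonormal frame $(e_a)$, Cartan's formula reads
$d\iota_Vu+\iota_Vdu=\nabla_Vu+\sum_ae^a\wedge\iota_{\nabla_{e_a}V}u$. Pair with $u$ and integrate:
\begin{equation}\label{eq:rellich}
\re\big[(\iota_Vu,d^*u)+(du,V^\flat\wedge u)\big]
=\int\sum_{a,b}(\Hess\log r)_{ab}\big(T_{ab}-\tfrac12\delta_{ab}|u|^2\big)dV,
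\end{equation}
where $T_{ab}=\re\langle\iota_{e_a}u,\iota_{e_b}u\rangle$. We have
$\Hess\log r=r^{-2}(\Hess(r^2/2)-2dr\otimes dr)$. The tensor $T$ is semipositive with trace
$k|u|^2$. It is invariant under the complex structure because $u$ has pure type. So only the
Hermitian part of $\Hess(r^2/2)$ contributes. As the metric is K\"ahler, this part is the restriction
of the corresponding form on $\PP^m$, which along $\Sigma_j$ is the projection onto the normal
space. Its $n$ eigenvalues therefore lie in $[-Cr,1+Cr]$, and at least $n-j$ of them are
$\ge1-Cr$. Thus the integrand in \eqref{eq:rellich} is at most
\[
\big(k-(n-j)+1+Cr\big)r^{-2}|u|^2\le-(1-Cr)r^{-2}|u|^2 .
\]
Since $\|du\|^2+\|d^*u\|^2=2\|Du\|^2$, the left side of \eqref{eq:rellich} has modulus at most
$\sqrt2\|Du\|\|u/r\|\le\|Du\|^2+\frac12\|u/r\|^2$. Hence
\begin{equation}\label{eq:hardy}
\int\big(\tfrac12-Cr\big)r^{-2}|u|^2dV\le\|Du\|^2 .
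\end{equation}
We take the ball so small that $Cr\le\frac14$. By Fatou's lemma, \eqref{eq:hardy} extends to
$(p,q)$-forms in $\Dom D_{\min}$ with support in the ball.

Now let $u\in\Dom D_{\max}$ be a $(p,q)$-form supported in the ball. Let $w=w(r)$ be bounded and
locally Lipschitz for $r>0$, with $0\le w'\le w/r$ and $wu/r\in L^2$. Cutting $wu$ off near $r=0$
and using the induction hypothesis, we see that $wu\in\Dom D_{\min}$. Therefore
\begin{equation}\label{eq:agmon}
\int\big(\tfrac12-Cr\big)\frac{w^2}{r^2}|u|^2dV\le\int\Big(w|Du|+\frac{w'}{\sqrt2}|u|\Big)^2dV .
\end{equation}
First take $w=\min(r/\sqrt\epsilon,\sqrt r)$. Then $w^2/r\le1$ and $ww'\le1$, so \eqref{eq:agmon}
bounds $\int(w^2/r^2-w'^2)|u|^2dV$ independently of $\epsilon$. The weight in this integral is $0$
for $r<\epsilon$ and $3/(4r)$ for $r>\epsilon$. Hence $u/\sqrt r\in L^2$.

We may now take $w=\min(\sqrt{r/\epsilon},1)$. Then $w'\le w/(2r)$, and \eqref{eq:agmon} gives
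$\frac12\|wu/r\|\le\|Du\|+\frac1{2\sqrt2}\|wu/r\|$. Letting $\epsilon\to0$, we find $u/r\in L^2$. So
$w=1$ is admissible, and $u\in\Dom D_{\min}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

Statement i is contained in Proposition \ref{prop:weyl}.

For ii, let $\mathcal Z\subset L^{p,q}(\Reg X)$ be $\ker\dq_{\min}$ if $p<n$, and the larger space
$\ker\dq$ if $p=n$. It suffices to prove ii for $\mathcal Z$. Let $\lambda\ge r_0^{-2}$. By
Proposition \ref{prop:count}, $\NN(M,g_\delta;\lambda)\le C_0\lambda^n$ for small $\delta$. We claim
that every finite-dimensional $V\subset\mathcal Z$ with $\dim V>C_0\lambda^n$ contains a unit vector
$f=\dq u$ with $\|u\|\le\lambda^{-1/2}$. (A similar limiting argument is used in \cite{CL}.)

There are $\delta_i\to0$ and linear maps $A_i:V\to\Dom\dq{}^M$ such that $A_if\to f$ in
$L^2_{\rm loc}(\Reg X)$ and
\[
\|A_if\|_{\delta_i}\le(1+o(1))\|f\|,\qquad\|\dq A_if\|_{\delta_i}\le o(1)\|f\| .
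\]
For $p<n$, approximate a basis of $V$ by test forms in the graph norm and then take $\delta_i$ small.
For $p=n$, take $A_i=\pi^*$. Indeed, the $L^2$-norm of an $(n,q)$-form does not increase when the
metric increases, and the $\dq$-equation for $L^2$-forms extends across analytic sets
\cite[Chapter VIII, Lemmas 6.3 and 7.3]{D}.

Choose unit vectors $f_i\in V$ such that $A_if_i$ is orthogonal to the eigenforms of
$(M,g_{\delta_i})$ with eigenvalues below $\lambda$. By Lemma \ref{lem:pair},
$A_if_i=\dq\alpha_i+\beta_i$ with $\|\alpha_i\|_{\delta_i}\le\lambda^{-1/2}+o(1)$ and
$\|\beta_i\|_{\delta_i}\to0$. Along a subsequence, $f_i\to f$ in $V$ and $\alpha_i\to u$ weakly in
$L^2_{\rm loc}(\Reg X)$. This proves the claim.

By the claim, $\mathcal Z_0=\mathcal Z\cap\im\dq$ has finite codimension in $\mathcal Z$. Assigning to
$f\in\mathcal Z_0$ its minimal solution defines a closed operator $\bS$, densely defined in the
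closure of $\mathcal Z_0$. By the claim again, the spectral projection of $|\bS|$ for
$(\lambda^{-1/2},\infty)$ has rank at most $C_0\lambda^n$. So $\bS$ is bounded, $\mathcal Z_0$ is
closed, and $s_k(\bS)=O(k^{-1/2n})$. This proves ii.

For $p=n$, we have just shown that $\dq$ has closed range of finite codimension in $\ker\dq$ for all
$q\ge1$, with $s_k(\bS_{n,q})=O(k^{-1/2n})$. For $q=0$ the kernel of $\dq$ is the finite-dimensional
space of holomorphic $n$-forms on $M$. So iii follows from \eqref{eq:NS}.

Finally let $|p+q-n|\ge\dim\Sing X+2$. For the Fubini--Study metric, Lemma \ref{lem:hardy} shows
that $\Box_{p,q}$ is the Friedrichs extension, so iii follows from i. A quasi-isometric change of
metric preserves closed ranges and cohomology, and changes the singular values of the minimal
solution operators by bounded factors. So \eqref{eq:NS} gives iii for every $g$. \qed

\section{Regularity of the $\dq$-equation at an isolated singularity}\label{sec:iso}

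\subsection{Finiteness of the deficiency indices}

We keep the setting of Section \ref{sec:proj} and assume now that $\Sing X=\{a\}$. Let
$B_j=\pi^{-1}B(a,2^{-j})$, and let $\mathbf 1_j$ denote multiplication by its characteristic
function. The next lemma is a Hardy inequality on a single, well-chosen scale. It holds in all
degrees, outside a subspace of bounded dimension.

\begin{lem}\label{lem:scale}
There is an integer $K$ with the following property. For every integer $J$ with $2^{-J}\le r_0$ and
every $\delta\le2^{-2J}$, there is $j\in\{J,\dots,2J\}$ such that
\[
s_K\big(2^j\mathbf 1_j(D_\delta\pm i)^{-1}\big)\le1\qquad\text{on }L^2(M,g_\delta).
\]
\end{lem}

\begin{proof}
On the Sobolev space $W^{1,2}$ of forms on $M$, consider the Hermitian forms
\[
\mathcal E(u)=\|u\|_\delta^2+\|D_\delta u\|_\delta^2=\|(D_\delta\pm i)u\|_\delta^2,\qquad
h_j(u)=4^j\|\mathbf 1_ju\|_\delta^2 .
\]
By Rellich's theorem, $h_j$ is compact relative to $\mathcal E$. Its eigenvalues
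$\mu_1(j)\ge\mu_2(j)\ge\dots$ are the squares of the singular values in the statement. Clearly
$\mu_1(j)\le4^j$ and $h_{j+1}\le4h_j$.

Let $J\le j\le2J$. Choose $\chi$ with compact support in $B_j$, equal to $1$ on $B_{j+1}$, such that
$0\le\chi\le1$ and $|d\chi|\le C2^j$. By Lemma \ref{lem:ball}, the inequality
$A4^j\|\chi u\|_\delta^2\le\|D_\delta(\chi u)\|_\delta^2$ holds for $u$ in a subspace of codimension
at most $\kappa(A)$. On this subspace $h_{j+1}\le CA^{-1}(\mathcal E+h_j)$. Fix $A$ with
$CA^{-1}\le2^{-8}$, and put $K=2\kappa(A)$.

Let $P_j=\mu_1(j)\cdots\mu_K(j)$. This is the maximum, over all $K$-dimensional subspaces $V$, of the
determinant of $h_j|_V$ relative to $\mathcal E|_V$. On such a $V$, all eigenvalues of $h_{j+1}$
relative to $\mathcal E+h_j$ are at most $4$, and at least half of them are at most $2^{-8}$. Their
product is therefore at most $2^{-3K}$. Since relative determinants multiply,
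\[
P_{j+1}\le2^{-3K}\prod_{l=1}^K\big(1+\mu_l(j)\big).
\]
Suppose that $\mu_K(j)>1$ for all $j\in\{J,\dots,2J\}$. Then $P_{j+1}\le4^{-K}P_j$ for these $j$, and
\[
1<P_{2J}\le4^{-KJ}P_J\le1 ,
\]
which is a contradiction.
\end{proof}

\begin{thm}\label{thm:def}
Let $X$ be a projective variety of pure dimension $n$ with exactly one singular point and any
Hermitian metric. Then $\Dom D_{\max}/\Dom D_{\min}$ has finite dimension. The embedding of
$\Dom D_{\max}$, with the graph norm, into $L^2$ has singular values $O(k^{-1/2n})$.
\end{thm}

\begin{proof}
By von Neumann's formula, the quotient is isomorphic to $\ker(D_{\max}-i)\oplus\ker(D_{\max}+i)$.
We show that the first summand has dimension less than the integer $K$ of Lemma \ref{lem:scale}.
The second is treated in the same way.

Suppose that $V\subset\ker(D_{\max}-i)$ has dimension $K$. Its elements are smooth on $\Reg X$.
Since $V$ has finite dimension,
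\[
\epsilon_J=\sup\{\|\mathbf 1_Ju\|:u\in V,\ \|u\|=1\}\longrightarrow0\qquad(J\to\infty).
\]
Choose smooth functions $0\le\theta_j\le1$ which vanish on $B_{j+1}$, equal $1$ outside $B_j$, and
satisfy $|d\theta_j|\le C2^j$. For $u\in V$ and $j\ge J$, the form
\[
f_j(u)=(D-i)(\theta_ju)=[D,\theta_j]u
\]
vanishes outside $B_j$, and $\|f_j(u)\|\le C2^j\epsilon_J\|u\|$.

Fix a large $J$ and let $\delta\to0$. For $j\le2J$, the forms $\theta_ju$ are supported in a fixed
compact subset of $\Reg X$, on which $g_\delta\to g$ smoothly. Viewing them as forms on $M$, and
using $\|(D_\delta-i)^{-1}\|\le1$, we obtain
\begin{equation}\label{eq:res}
\|\theta_ju\|\le\|(D_\delta-i)^{-1}f_j(u)\|_\delta+o(1),\qquad\|f_j(u)\|_\delta=\|f_j(u)\|+o(1),
\end{equation}
uniformly for $J\le j\le2J$ and unit vectors $u\in V$.

Take $j=j(\delta)$ as in Lemma \ref{lem:scale}. Passing to the adjoint, we see that the compact
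operator $(D_\delta-i)^{-1}\mathbf 1_j$ has norm at most $2^{-j}$ on a subspace of codimension less
than $K$. So there is a unit vector $u\in V$ for which $f_j(u)$ lies in this subspace. For this $u$,
\eqref{eq:res} gives
\[
1-\epsilon_J\le\|\theta_ju\|\le2^{-j}\|f_j(u)\|+o(1)\le C\epsilon_J+o(1).
\]
Thus $1\le(C+1)\epsilon_J$, with $C$ independent of $J$. This is false for large $J$, and the first
assertion follows.

By Proposition \ref{prop:count}, the embedding of $\Dom D_{\min}$ has singular values
$O(k^{-1/2n})$. Passing to a finite-dimensional extension only shifts the index $k$ by a constant.
\end{proof}

\subsection{Local solution operators}

We return to an arbitrary Hermitian space $X$ with isolated singularities, an arbitrary resolution
$\pi:M\to X$ and a metric $\sigma$ on $M$. Let $a\in\Sing X$, and let $U$ be the intersection of $X$
with a ball around $a$ in a local embedding. We take the ball so small that $bU$ is smooth and
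strongly pseudoconvex, and that a neighborhood of $\overline U$ is isometric to an open set in a
projective model of $(X,a)$. Put $U^*=U\setminus\{a\}$ and $U'=\pi^{-1}(U)$.

\begin{thm}\label{thm:local}
Let $G=U^*$ or $G=U'$, and let $0\le p\le n$ and $1\le q\le n$. Then
$\dq:L^{p,q-1}(G)\to L^{p,q}(G)$ has closed range of finite codimension in $\ker\dq$. If $\bT$ is its
minimal solution operator, and $\chi\in C^\infty_{cpt}(U)$ equals $1$ near $a$, then
$s_k(\chi\bT)=O(k^{-1/2n})$.
\end{thm}

\begin{proof}
Let $\mathcal D^l=\Dom\dq\cap\Dom\dq^*\subset L^{p,l}(G)$, with the graph norm. For every $l\ge0$,
the map $u\mapsto\chi u$ from $\mathcal D^l$ to $L^{p,l}(G)$ has singular values $O(k^{-1/2n})$. For
$G=U^*$ this follows from Theorem \ref{thm:def}, because the map factors boundedly through
$\Dom D_{\max}$ of the projective model. For $G=U'$ it follows from G\r{a}rding's inequality, because
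the map factors through $W^{1,2}_0(U')$.

By Kohn's estimate \cite{FK}, the embedding $\mathcal D^q\to L^{p,q}(U')$ is compact for $q\ge1$ and
any metric that is smooth on $\overline{U'}$. For $G=U^*$, choose such a metric equal to $g$ near the
support of $1-\chi$. Multiplication by $1-\chi$ then maps $\mathcal D^q$ boundedly into the
corresponding space on $U'$. So $\mathcal D^q\to L^{p,q}(G)$ is compact in both cases. This implies
that the range of $\dq$ is closed and of finite codimension \cite[Theorems 1.1.2 and 1.1.3]{Ho}.

Finally, $\bT f\perp\ker\dq$ gives $\dq^*\bT f=0$, and $\|\dq\bT f\|\le\|f\|$. So $\bT$ is bounded
with values in $\mathcal D^{q-1}$, and the first paragraph gives the estimate for $\chi\bT$.
\end{proof}

For $q=0$ we need the following comparison, which is essentially contained in
\cite[Sections 3 and 5]{OR}.

\begin{lem}\label{lem:hol}
Let $\mathcal A\subset L^{p,0}(U^*)$ and $\mathcal A'\subset L^{p,0}(U')$ be the subspaces of
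holomorphic forms. Then $\mathcal A\cap\mathcal A'$ is closed and of finite codimension in both, and
the two norms are equivalent on it.
\end{lem}

\begin{proof}
Let $E=\pi^{-1}(a)$, let $\mathcal I$ be its ideal sheaf, and let $E_1$ be the union of its
components of codimension one. By {\L}ojasiewicz's inequality there is an integer $l$ such that the
densities $|u|^2dV$ of the two metrics differ by a factor of at most
$C\operatorname{dist}(\cdot,E)^{-l}$. So the kernel of
$\mathcal A'\to\Gamma(U',\Omega^p/\mathcal I^l\Omega^p)$ lies in $\mathcal A$.

Conversely, a form in $\mathcal A$ has poles of order at most $l$ at generic points of $E_1$. It
therefore extends to a section of $\Omega^p(lE_1)$, and the kernel of
$\mathcal A\to\Gamma(U',\Omega^p(lE_1)/\Omega^p)$ lies in $\mathcal A'$. Both quotient sheaves are
coherent with compact support, so both codimensions are finite. The space
$\mathcal A\cap\mathcal A'$ is complete for the sum of the two norms. The remaining assertions now
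follow from the open mapping theorem.
\end{proof}

\section{Comparison of the $\dq$-equation on a domain and its resolution}\label{sec:global}

Let $G_1,G_2$ denote $\Omega^*,\Omega'$ in either order. We identify forms on the two spaces away
from the singular and exceptional sets. Their norms are equivalent outside any fixed neighborhood
of these sets.

The set $\Omega$ contains finitely many singular points. Let $V\subset\subset U\subset\subset\Omega$
be two neighborhoods of them, each a disjoint union of balls as in Theorem \ref{thm:local}. Let
$\chi\in C^\infty_{cpt}(U)$ equal $1$ near $\overline V$, and let $\psi\in C^\infty_{cpt}(V)$ equal $1$
near the singular points. Fix $p$ and $q\ge1$.

\begin{lem}\label{lem:move}
There is a bounded operator $\Psi_{12}:L^{p,q-1}(G_1)\to L^{p,q-1}(G_2)$ such that
$\dq\Psi_{12}w=\dq w$ on $G_2$, for all $w$ in a subspace of finite codimension in
\[
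\{w\in\Dom\dq\subset L^{p,q-1}(G_1):\dq w=0\text{ over }V\}.
\]
\end{lem}

\begin{proof}
Let $q\ge2$. Let $\bT$ be the minimal solution operator for $(p,q-1)$-forms on the part of $G_1$
over $V$, and put
\[
\Psi_{12}w=(1-\psi)w-\dq\psi\wedge\bT(w|_V).
\]
This form vanishes on a fixed neighborhood of the singular points, so $\Psi_{12}$ is bounded. By
Theorem \ref{thm:local}, $w|_V$ is exact for $w$ in a subspace of finite codimension in the given
space. For such $w$ we have $\Psi_{12}w=w-\dq(\psi\bT(w|_V))$.

Let $q=1$. Let $P$ be the orthogonal projection onto the space $\mathcal A\cap\mathcal A'$ of Lemma
\ref{lem:hol}, taken over $V$ with the norm of $G_1$. Put $\Psi_{12}w=(1-\psi)w+\psi P(w|_V)$. By that
lemma $\Psi_{12}$ is bounded, and $\Psi_{12}w=w$ on a subspace of finite codimension in the given
space.
\end{proof}

By symmetry there is also an operator $\Psi_{21}$ in the other direction.

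\subsection{Proof of Theorem \ref{thm:1}}

Write $\mathcal R_i\subset\mathcal Z_i\subset L^{p,q}(G_i)$ for the range and the kernel of $\dq$.
Assume that $\mathcal R_2$ is closed, and let $\bS_2$ be the minimal solution operator on $G_2$. Let
$\bT$ be restriction to the part of $G_1$ over $U$, followed by the minimal solution operator there.
Define a bounded operator
\[
\Phi:L^{p,q}(G_1)\to L^{p,q}(G_2),\qquad\Phi f=(1-\chi)f-\dq\chi\wedge\bT f .
\]
The forms $\Phi f$ vanish over $V$. Let $\mathcal Z_1'\subset\mathcal Z_1$ consist of the forms that
are exact over $U$. It contains $\mathcal R_1$, and it has finite codimension in $\mathcal Z_1$ by
Theorem \ref{thm:local}. For $f\in\mathcal Z_1'$,
\begin{equation}\label{eq:Phi}
\Phi f=f-\dq(\chi\bT f)\in\mathcal Z_2 .
\end{equation}
Put $\mathcal H=\{f\in\mathcal Z_1':\Phi f\in\mathcal R_2\}$.

We first show that $\mathcal H\cap\mathcal R_1$ has finite codimension in $\mathcal R_1$. For
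$u\in\Dom\dq$ on $G_1$, the form $w=u-\chi\bT\dq u$ depends linearly on $u$. It satisfies
$\dq w=\Phi\dq u$, which vanishes over $V$. By Lemma \ref{lem:move},
$\Phi\dq u=\dq\Psi_{12}w\in\mathcal R_2$ for all $u$ in a subspace of finite codimension in
$\Dom\dq$. The image of this subspace under $\dq$ lies in $\mathcal H$ and has finite codimension in
$\mathcal R_1$.

Next consider the bounded operator
\[
\mathbf R=\chi\bT+\Psi_{21}\bS_2\Phi:L^{p,q}(G_1)\to L^{p,q-1}(G_1),
\]
and let $\mathcal H_0=\{f:\mathbf Rf\in\Dom\dq,\ \dq\mathbf Rf=f\}$. This space lies in
$\mathcal R_1$, and it is closed in $L^{p,q}(G_1)$ because $\dq$ is a closed operator. For
$f\in\mathcal H$, the form $\dq\bS_2\Phi f=\Phi f$ vanishes over $V$. By Lemma \ref{lem:move} and
\eqref{eq:Phi}, $\mathcal H_0$ therefore contains a subspace of finite codimension in $\mathcal H$.
It follows that $\mathcal H_0$ has finite codimension in $\mathcal R_1$. Hence $\mathcal R_1$ is
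closed.

If $\mathcal R_2$ has finite codimension in $\mathcal Z_2$, then $\mathcal H$ has finite codimension in
$\mathcal Z_1$. The same is then true of $\mathcal H_0$ and of $\mathcal R_1$.

Let $P$ and $P'$ be the orthogonal projections onto $(\ker\dq)^\perp\subset L^{p,q-1}(G_1)$ and onto
$\mathcal R_1$. The minimal solution operator $\bS_1$ on $G_1$ agrees with $P\mathbf RP'$ on
$\mathcal H_0\oplus\mathcal R_1^\perp$. So the difference of these two operators has finite rank
$\rho$. By Theorem \ref{thm:local} and Lemma \ref{lem:lower},
\[
s_{2k+\rho}(\bS_1)\le s_{2k}(\mathbf R)\le Ck^{-1/2n}+Cs_k(\bS_2)\le C's_k(\bS_2).
\]
Since $2k+\rho\le(2+\rho)k$, and since $G_1$ and $G_2$ can be interchanged, the theorem
follows. \qed

\section{The spectrum of the $\dq$-Neumann operator}\label{sec:neumann}

It remains to pass from the solution operators to the Laplacian.

\subsection{Proof of Theorem \ref{thm:2}}

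Apply Theorem \ref{thm:1} in the bidegrees $(p,q)$ and $(p,q+1)$, omitting the first if $q=0$ and
the second if $q=n$. It follows that $\Box_{p,q}$ has closed range if and only if $\Box^M_{p,q}$
does. In that case \eqref{eq:NS} gives $N_{p,q}\approx N^M_{p,q}$. For $q\ge1$ the kernels of the
Laplacians are then isomorphic to $\ker\dq/\im\dq$, and Theorem \ref{thm:1} compares them. For $q=0$
they are the spaces of holomorphic $L^2$-forms, and by Lemma \ref{lem:hol} their intersection has
finite codimension in each. This proves i.

Now let $X=\Omega$ be compact. By a partition of unity, a form in $\Dom D_{\max}$ is the sum of a
form with compact support in $\Reg X$ and of forms supported near the singular points. The first
lies in $\Dom D_{\min}$, and the others can be regarded as forms on projective models. So Theorem
\ref{thm:def} shows that $\Dom D_{\max}/\Dom D_{\min}$ has finite dimension on $X$. In particular,
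$\ker(D_{\max}-i)$ has finite dimension.

Let $u\in\Dom\dq$ be a $(p,q)$-form orthogonal to $\Dom\dq_{\min}$ in the graph inner product. Then
$\vartheta\dq u=-u$ in the sense of distributions, and hence $\vartheta u=0$. It follows that
\[
D(u-i\dq u)=\dq u+iu=i(u-i\dq u).
\]
Thus $u\mapsto u-i\dq u$ embeds $\Dom\dq/\Dom\dq_{\min}$, in each bidegree, into
$\ker(D_{\max}-i)$. This proves the first assertion of ii.

Finally, the form domain of $\Box_{p,q}$ satisfies
\[
\Dom D_{\min}\cap L^{p,q}\subset\Dom\dq\cap\Dom\dq^*\subset\Dom D_{\max}\cap L^{p,q},
\]
and the quadratic form is $\|Du\|^2$ on all three spaces. The first space is the form domain of the
Friedrichs extension, and it has finite codimension in the last. By the min-max principle,
$\Box_{p,q}$ has compact resolvent, and its counting function differs from
$\NN^{p,q}(\Reg X;\lambda)$ by a bounded amount. Proposition \ref{prop:weyl} now gives
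\eqref{eq:weyl}. \qed

\end{document}
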